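\documentclass[12pt, a4paper]{amsart}
\usepackage[left=3cm,top=3.5cm,right=3cm]{geometry}
\usepackage{parskip, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Consecutive gaps of large domains in $\mathbb H^n$]{The gaps between consecutive eigenvalues of large domains in $\mathbb H^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp Payne--P\'olya--Weinberger inequality for all consecutive Dirichlet eigenvalues near the bottom of the spectrum of hyperbolic space, in every dimension. If $R\ge C_0\ln n$, with $C_0$ an absolute constant, and a bounded open set $\Omega\subset\mathbb H^n$ satisfies $\lambda_m(\Omega)\le\lambda_1(B_R)$, then $\lambda_{m+1}(\Omega)\le\lambda_2(B_R)$. The bound is attained for every $m$. We also show that the corresponding inequality for the sum $\lambda_2+\dots+\lambda_{n+1}$ is false in high dimensions, even for horoconvex domains.
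\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$ be the Dirichlet eigenvalues of the Laplacian on a bounded open set $\Omega$, and let $B_R$ be a geodesic ball of radius $R$. A conjecture going back to Payne, P\'olya and Weinberger \cite{PPW} states that no ratio $\lambda_{m+1}/\lambda_m$ in $\mathbb R^n$ exceeds the ratio $\lambda_2/\lambda_1$ of a ball. In a form that does not rely on scaling, it reads
\begin{equation}\label{ppw}
\lambda_m(\Omega)\le\lambda_1(B_R)\quad\Longrightarrow\quad\lambda_{m+1}(\Omega)\le\lambda_2(B_R).
\end{equation}
In $\mathbb R^n$, Ashbaugh and Benguria proved \eqref{ppw} for $m=1$ \cite{AB92} and for $m=2,3$ \cite{AB93}. Recently, Song and Zhang \cite{SZ} settled the case $m=4$, and Huang, Song, Zhou and Zou \cite{HSZZ} settled all $m$ in the plane.

In $\mathbb H^n$, the case $m=1$ is due to Benguria and Linde \cite{BL}. Nguyen, Stancu and Wei \cite{NSW} showed that
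\begin{equation}\label{nsw}
\lambda_2(B_R)-\lambda_1(B_R)\le C(n)R^{-3}.
\end{equation}
By applying \eqref{ppw} with $m=1$ and $R$ large, they deduced that a horoconvex domain of large diameter $D$ has fundamental gap at most $C(n)D^{-3}$. Lower bounds followed in \cite{KT}, and the power $D^{-3}$ is now known to be optimal \cite{DENW, Park}. For general $m$, the inequality of Cheng and Yang \cite{CY} gives $\lambda_{m+1}-\lambda_m\le4\lambda_m-(n-1)^2$. This is of order $R^{-2}$ when $\lambda_m=\lambda_1(B_R)$, so it does not detect the decay in \eqref{nsw}. We prove \eqref{ppw} in this regime, for every index and in every dimension.

\begin{theorem}\label{main}
There is an absolute constant $C_0$ with the following property. Let $n\ge2$, $R\ge C_0\ln n$ and $m\ge1$. If a bounded open set $\Omega\subset\mathbb H^n$ satisfies $\lambda_m(\Omega)\le\lambda_1(B_R)$, then
\[
\lambda_{m+1}(\Omega)\le\lambda_2(B_R).
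\]
Equality holds for the union of $m$ disjoint balls of radius $R$. If $\Omega$ is connected, equality holds only when $m=1$ and $\Omega$ is a ball of radius $R$ up to a set of capacity zero.
\end{theorem}

The threshold depends on neither $m$ nor $\Omega$. The theorem applies to every eigenvalue within $(C_0\ln n)^{-2}$ of $(n-1)^2/4$, the bottom of the spectrum of $\mathbb H^n$. For horoconvex domains, it extends the estimate of \cite{NSW} from the first gap to exponentially many gaps.

\begin{corollary}\label{horo}
If $\Omega\subset\mathbb H^n$ is a horoconvex domain of diameter $D\ge10\,C_0\ln n$, then
\[
\lambda_{m+1}(\Omega)-\lambda_m(\Omega)\le\frac{C(n)}{D^3}\qquad\text{for all } 1\le m\le e^{(n-1)D/10}.
\]
\end{corollary}

Our proof needs $R$ to be large. We expect \eqref{ppw} to hold for all radii, but we do not prove this. In particular, we do not settle the Euclidean conjecture, which corresponds to the limit $R\to0$.

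Another question in \cite{PPW}, in its $n$-dimensional form, is whether the ball maximizes $\lambda_2+\dots+\lambda_{n+1}$ for given $\lambda_1$. See \cite{Sum} for recent work in $\mathbb R^n$. The hyperbolic version has a negative answer, even in the range of Theorem~\ref{main}.

\begin{theorem}\label{sum}
For every sufficiently large $n$, there are $R\ge C_0\ln n$ and a smooth horoconvex domain $\Omega\subset\mathbb H^n$ such that
\[
\lambda_1(\Omega)=\lambda_1(B_R),\qquad \lambda_2(\Omega)+\dots+\lambda_{n+1}(\Omega)>n\lambda_2(B_R).
\]
\end{theorem}

As in \cite{AB92, BL}, our trial functions are built from the map $g(r)\theta$, where $g$ is the quotient of the radial parts of the first two eigenfunctions of the ball. The choice of a center provides $n$ parameters, which is enough for orthogonality to one eigenfunction but not to $m$ of them. We therefore take a combination $u$ of the first $m$ eigenfunctions with spinor coefficients, and let $g(r)\theta$ act on it by Clifford multiplication. Bott periodicity then supplies both the center and $u$. This topological step is known as the nonemptiness of the Clifford spectrum of a tuple of matrices, see \cite{Loring}, and it is close in spirit to the argument of Vafa and Witten \cite{VW}. For $n=2$ it reduces to the existence of an eigenvector of a complex matrix.

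Symmetrization is replaced by a ground state substitution, which gives the energy of the trial function exactly, with one term of indefinite sign. Away from $\partial B_R$, we control this term by a differential identity for the eigenfunctions of the ball, see Section~\ref{sec-balls}. Near and outside $\partial B_R$, we use that it vanishes on real multiples of a constant spinor, see Section~\ref{sec-energy}. Theorem~\ref{main} and Corollary~\ref{horo} are proved in Section~\ref{sec-domains}, and Theorem~\ref{sum} in the Appendix.

\section{Eigenfunctions of Balls in $\mathbb H^n$}\label{sec-balls}

We use polar coordinates $(r,\theta)$, with $\theta\in\mathbb S^{n-1}\subset\mathbb R^n$, and write
\[
N=n-1,\qquad \nu=\frac{n-2}2,\qquad s=\sinh r,\qquad \tau=\tanh\frac r2=\frac{\cosh r-1}{s}.
\]
We also set $\alpha=\lambda_1(B_R)$, $\beta=\lambda_2(B_R)$ and $\gamma=\beta-\alpha$.

\subsection{The quotient of the first two eigenfunctions}

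By \cite[Lemma 3.1]{BL}, the eigenfunctions for $\alpha$ and $\beta$ are $z_0(r)$ and $z_1(r)\theta_i$, $1\le i\le n$. For $l=0,1$, the function $z_l$ is positive on $(0,R)$, vanishes at $R$, satisfies $z_l\sim r^l$ at $0$, and solves
\begin{equation}\label{radial}
z''+N\coth r\,z'-\frac{l(l+n-2)}{s^2}z+\lambda z=0
\end{equation}
with $\lambda=\alpha$ and $\lambda=\beta$ respectively. Following \cite{NSW}, we pass to $f_l=s^{N/2}z_l$, which solves
\begin{equation}\label{schr}
f_l''=(V_l-\mu_l)f_l,\qquad V_0=\frac{(n-1)(n-3)}{4s^2},\qquad V_1=\frac{n^2-1}{4s^2},
\end{equation}
where $\mu_0=\alpha-N^2/4$ and $\mu_1=\beta-N^2/4$.

Let $g$ be the constant multiple of $z_1/z_0$ with $g(R)=1$, and put $\phi=1-g^2$ and $p=-z_0'/z_0$. Then
\begin{equation}\label{gp}
(f_0^2g')'=\Big(\frac N{s^2}-\gamma\Big)f_0^2g,\qquad p'+N\coth r\,p=\alpha+p^2.
\end{equation}
The function $f_0^2g'$ vanishes at $0$ and at $R$, and its derivative can only change sign from positive to negative. Hence $g$ increases from $0$ to $1$. Moreover, $f_0^2g'=O((R-r)^3)$, so $g'(R)=0$ and $\phi p^2$ is bounded. For $r>R$ we set $g=1$ and $z_0=0$.

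On $(0,R)$, define
\[
Y=gg'+\phi p,\qquad Z=Y-\nu\tau\phi,\qquad U=Z-\frac{g^2}s.
\]
All three functions vanish at $0$, and $Y$ also vanishes at $R$.

\begin{lemma}
For every $R>0$, we have on $(0,R)$
\begin{align}
Y'+N\coth r\,Y&=g'^2+\frac{Ng^2}{s^2}-\gamma g^2+\phi(\alpha+p^2),\label{Y}\\
U'+(N\coth r-2\nu\tau)U&=\Big(g'-\frac gs\Big)^2+\phi\Big((p-\nu\tau)^2+\mu_0+\frac14\Big)-\gamma g^2.\label{U}
\end{align}
\end{lemma}

\begin{proof}
Write $\delta X=X'+N\coth r\,X$. By \eqref{gp},
\[
\delta(gg')=g'^2+2pgg'+\Big(\frac N{s^2}-\gamma\Big)g^2,\qquad \delta(\phi p)=\phi(\alpha+p^2)-2pgg'.
\]
The sum of these is \eqref{Y}. Since $2\tau'=1-\tau^2$ and $2\tau\coth r=1+\tau^2$, we also have
\[
\delta\Big(\frac{g^2}s\Big)=\frac{2gg'}s+\frac{(N-1)g^2}{s^2}+\frac{2\nu\tau g^2}s,\qquad
\delta(\nu\tau\phi)=-2\nu\tau gg'+\nu\phi(\nu+1+\nu\tau^2).
\]
Subtracting both from \eqref{Y} and using $\alpha-\nu(\nu+1)=\mu_0+\frac14$, we get
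\[
\delta U=\Big(g'-\frac gs\Big)^2+2\nu\tau g\Big(g'-\frac gs\Big)+\phi\Big(p^2-\nu^2\tau^2+\mu_0+\frac14\Big)-\gamma g^2.
\]
Substituting $g(g'-g/s)=U-\phi(p-\nu\tau)$ in the second term gives \eqref{U}.
\end{proof}

\subsection{Large balls}

From now on, $R\ge C_0\ln n$. For any fixed $k$, the quantities $1/R$ and $(nR)^ke^{-R/4}$ are then as small as we like, uniformly in $n\ge2$, provided that $C_0$ is large. We use this finitely many times without further mention. The letter $C$ denotes absolute constants independent of $C_0$.

\begin{lemma}\label{large}
The following estimates hold.
\begin{enumerate}
\item[(i)] $R^{-2}\le\mu_0<\mu_1\le50R^{-2}$.
\item[(ii)] There is an interval $I\subset(0,R-7)$ on which $s\le10nR$, such that $\int_If_l^2\ge R^{-3}\int_0^Rf_l^2$ for $l=0,1$.
\item[(iii)] $\gamma\ge(200nR^5)^{-1}$. In particular, $N/s^2\le\gamma/2$ for $r\ge R-7$.
\item[(iv)] For some $r_*<R-7$, the function $f_0$ increases on $[0,r_*]$ and decreases on $[r_*,R]$.
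\item[(v)] $\phi\ge\gamma(R-r)^2/R^2$ on $[0,R]$, and $\phi\ge\max(\gamma,8\gamma g^2)$ on $[0,R-7]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $V_0\ge-1/(4r^2)$, the number $\mu_0$ is at least the first eigenvalue of a Euclidean disk of radius $R$, which exceeds $R^{-2}$. The test function $\sin(2\pi r/R)$ on $[R/2,R]$ gives $\mu_1\le4\pi^2R^{-2}+V_1(R/2)\le50R^{-2}$.

(ii) Define $r_0$ by $\sinh r_0=nR$, so that $r_0\le R/4$. Let $I=[r_0+1,r_0+2]$, on which $s\le e^2\cosh r_0\le10nR$. Each $V_l$ is either nonpositive or decreasing, and $V_l<\mu_l$ on $[r_0,R]$ by (i). So $f_l$ is convex and increasing on an initial interval, possibly empty, and strictly concave on the remaining interval, which contains $[r_0,R]$. Concavity gives $f_l\ge R^{-1}\max f_l$ on $I$, and (ii) follows.

(iii) Using $f_1$ as a test function for $\mu_0$, we obtain
\[
\gamma\ge\frac{\int_0^RNs^{-2}f_1^2}{\int_0^Rf_1^2}\ge\frac N{100n^2R^5}\ge\frac1{200nR^5}.
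\]

(iv) By the proof of (ii), $f_0$ increases up to its maximum point $r_*$ and then decreases. On $[R-7,R]$ we have $|f_0''|\le f_0(r_*)/100$. If $r_*\ge R-7$, Taylor's formula would give $f_0(R)>0$, which is false.

(v) Let $d=R-r\le7$. By \eqref{gp}, (iii), the monotonicity of $g$ and the concavity of $f_0$,
\[
f_0^2(r)g'(r)=\int_r^R\Big(\gamma-\frac N{s^2}\Big)f_0^2g\ \ge\ \frac\gamma2\,g(r)f_0^2(r)\,\frac d3.
\]
Hence $\phi/g^2\ge-2\ln g\ge\gamma d^2/6$. Since $\phi/g^2$ is decreasing in $r$,
\[
\frac{\phi}{g^2}\ge\frac\gamma6\min(R-r,7)^2\qquad\text{on }(0,R].
\]
The right side is at most $1$ by (i), so also $\phi\ge\frac\gamma{12}\min(R-r,7)^2$. These two bounds imply (v).
\end{proof}

\begin{lemma}\label{Z}
Let $\eta=\gamma/(200n^3)$. Then $Z\ge0$ on $(0,R)$, and $Z\ge(1+\eta)g^2/s$ on $(0,R-7]$.
\end{lemma}

\begin{proof}
On $[R-7,R)$ we have $f_0'\le0$, so $p\ge\frac N2\coth r\ge\nu\tau$ and $Z=gg'+\phi(p-\nu\tau)\ge0$.

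On $(0,R-7]$, the right side of \eqref{U} is at least $\phi/4-\gamma g^2\ge\gamma/8$, by Lemma~\ref{large}(v). An integrating factor shows that $U\ge0$ there, and then \eqref{U} gives $(s^NU)'\ge\gamma s^N/8$. Since $\int_0^rs^N\ge s^n/(n\cosh r)$, we obtain
\begin{equation}\label{Ulower}
U\ge\frac\gamma{8n}\tanh r.
\end{equation}

We claim that $g\le4ns$. This is clear for $r\ge1/n$, where $g/s\le n$. The functions $z_0$ and $\zeta=z_1/s$ equal $1$ at the origin and satisfy
\[
(s^Nz_0')'=-\alpha s^Nz_0,\qquad (s^{N+2}\zeta')'=-(\beta+n)s^{N+2}\zeta.
\]
Both $\alpha$ and $\beta+n$ are at most $n^2$, so $z_0'$ and $\zeta'$ lie in $[-n^2r,0]$. Thus $z_0$ and $\zeta$ take values in $[\frac12,1]$ on $[0,1/n]$. On that interval, $g/s$ therefore varies by a factor of at most $4$, which proves the claim.

Using the claim for $r\le1$ and $g\le1$ for $r\ge1$, we find $g^2/s\le25n^2\tanh r$. Now \eqref{Ulower} gives $U\ge\eta g^2/s$.
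\end{proof}

\section{Energy Upper Bound for Spinor Trial Functions}\label{sec-energy}

Let $\Sigma$ be the complex spinor module of $\mathbb R^n$. It carries Hermitian matrices $\sigma_1,\dots,\sigma_n$ with $\sigma_i\sigma_j+\sigma_j\sigma_i=2\delta_{ij}$. We write $\sigma(\xi)=\sum\xi_i\sigma_i$, so that $|\sigma(\xi)a|=|\xi||a|$. In this section we regard $\Sigma$ as a \emph{real} Euclidean space, with $\langle\cdot,\cdot\rangle$ the real part of the Hermitian product. Norms $\|\cdot\|$ are those of $L^2(\mathbb H^n)$.

\begin{prop}\label{energy}
Let $R\ge C_0\ln n$, and let $u\in H^1(\mathbb H^n;\Sigma)$ satisfy
\begin{equation}\label{low}
\|\nabla\langle u,e\rangle\|^2\le\alpha\|\langle u,e\rangle\|^2\qquad\text{for every }e\in\Sigma.
\end{equation}
Then $w=g(r)\sigma(\theta)u$ satisfies $\|\nabla w\|^2\le\beta\|w\|^2$. Equality holds only if $u=z_0a$ for some $a\in\Sigma$.
\end{prop}

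The proof uses the spherical Dirac operator
\[
\Gamma=\sum_{j=1}^{N}\sigma(\xi_j)\sigma(\theta)\partial_{\xi_j}=-\sum_{i<j}\sigma_i\sigma_j(\theta_i\partial_j-\theta_j\partial_i),
\]
where $\xi_1,\dots,\xi_N$ is an orthonormal basis of $T_\theta\mathbb S^{n-1}$. It is symmetric on $L^2(\mathbb S^{n-1};\Sigma)$, annihilates constants, preserves each space of spherical harmonics, and satisfies
\begin{equation}\label{Gamma}
\Gamma(\Gamma+n-2)=-\Delta_{\mathbb S^{n-1}}.
\end{equation}
See \cite{DSS}. One obtains \eqref{Gamma} by squaring the Euclidean Dirac operator $\sigma(\theta)(\partial_r-\Gamma/r)$ and using $\Gamma\sigma(\theta)=-\sigma(\theta)(\Gamma+N)$. Since $\sigma(\xi_j)\sigma(\theta)$ is a skew-symmetric isometry, we also have the pointwise relations
\begin{equation}\label{real}
|\Gamma u|\le\sqrt n\,s\,|\nabla u|,\qquad \langle\varphi e,\Gamma(\varphi e)\rangle=0
\end{equation}
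for every real function $\varphi$ and every constant $e\in\Sigma$.

For $u\in H^1(\mathbb H^n;\Sigma)$, let $v=u/z_0$ on $B_R$ and define
\[
Q(u)=\int_{B_R}\phi z_0^2|\nabla v|^2+\int_{\mathbb H^n\setminus B_R}\Big(\gamma-\frac N{s^2}\Big)|u|^2,\qquad
J(u)=2\int_{\mathbb H^n}\frac{g^2}{s^2}\langle u,\Gamma u\rangle.
\]
Both terms of $Q$ are nonnegative. We split $J=J_{\rm in}+J_{\rm out}$ into the integrals over $\{r<R-7\}$ and $\{r>R-7\}$. All these forms are continuous on $H^1$, because $\phi p^2$ and $g/s$ are bounded. In the next three lemmas we may therefore assume that $u$ is smooth with compact support.

\begin{lemma}\label{identity}
For every $u\in H^1(\mathbb H^n;\Sigma)$, the function $w=g\sigma(\theta)u$ satisfies
\[
\|\nabla w\|^2-\beta\|w\|^2=\|\nabla u\|^2-\alpha\|u\|^2-Q(u)+J(u).
\]
\end{lemma}

\begin{proof}
We have $|w|=g|u|$ and
\[
|\nabla w|^2=g^2|\nabla u|^2+\Big(g'^2+\frac{Ng^2}{s^2}\Big)|u|^2+2gg'\langle u,\partial_ru\rangle+\frac{2g^2}{s^2}\langle u,\Gamma u\rangle.
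\]
So it suffices to show that $Q(u)$ is the integral of
\[
\phi|\nabla u|^2-2gg'\langle u,\partial_ru\rangle+\Big(\gamma g^2-g'^2-\frac{Ng^2}{s^2}-\alpha\phi\Big)|u|^2.
\]
Outside $B_R$, this expression is $(\gamma-N/s^2)|u|^2$. Inside $B_R$, by \eqref{Y}, it equals
\[
\phi\,|\nabla u+pu\,dr|^2-\operatorname{div}\big(Y|u|^2\partial_r\big).
\]
The first term is $\phi z_0^2|\nabla v|^2$. The second integrates to zero because $Y(R)=0$.
\end{proof}

\begin{lemma}\label{inner}
For every $u\in H^1(\mathbb H^n;\Sigma)$, we have $(1+\eta)J_{\rm in}(u)\le Q(u)$.
\end{lemma}

\begin{proof}
Expand $u$ in an orthonormal basis of eigenfunctions of $\Gamma$. By \eqref{Gamma}, both forms are diagonal in this expansion. Components with eigenvalue $l\le0$ contribute at most zero to $J_{\rm in}$. Consider a component with eigenvalue $l>0$ and radial coefficient $z_0(r)b(r)$, so that $b(0)=0$. Put $G=\phi z_0^2$ and note that $G'=-2z_0^2Y$. Since $b'^2\ge l(b^2)'/s-l^2b^2/s^2$, this component contributes to $Q$ at least
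\begin{align*}
\int_0^RG\Big(b'^2+\frac{l(l+2\nu)}{s^2}b^2\Big)s^N\,dr
&\ge l\int_0^R\Big(2\nu Gs^{N-2}-(Gs^{N-1})'\Big)b^2\,dr\\
&=2l\int_0^R\frac Zs\,z_0^2b^2s^N\,dr.
\end{align*}
The boundary terms vanish because $b(0)=0$ and $\phi(R)=0$. By Lemma~\ref{Z}, the last expression is at least $1+\eta$ times the contribution of the component to $J_{\rm in}$.
\end{proof}

\begin{lemma}\label{poincare}
For every $u\in H^1(\mathbb H^n;\Sigma)$, we have
\[
\min_{a\in\Sigma}\|u-z_0a\|^2\le Cn^2R^5\gamma^{-1}Q(u).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{large}(iii), the integral of $|u|^2$ outside $B_R$ is at most $2Q(u)/\gamma$.

Let $v_*(\theta)=v(r_*,\theta)$, and work first on a fixed ray. Since $f_0$ increases on $[0,r_*]$, the Cauchy--Schwarz inequality gives
\[
\int_0^{r_*}f_0^2|v-v_*|^2\,dr\le R^2\int_0^{r_*}f_0^2|\partial_rv|^2\,dr.
\]
On $[r_*,R]$ we have $\int_r^Rf_0^2\le(R-r)f_0^2(r)$. Integrating by parts and using the Cauchy--Schwarz inequality again, we get
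\[
\int_{r_*}^Rf_0^2|v-v_*|^2\,dr\le4\int_{r_*}^R(R-r)^2f_0^2|\partial_rv|^2\,dr.
\]
Together with Lemma~\ref{large}(v), these estimates yield
\begin{equation}\label{ray}
\int_{B_R}z_0^2|v-v_*|^2\le4R^2\gamma^{-1}Q(u).
\end{equation}

Let $a$ be the mean of $v_*$ on $\mathbb S^{n-1}$, which is the constant closest to $v_*$ in $L^2$. For every $r\in I$, the Poincar\'e inequality on the sphere, applied to $v(r,\cdot)$, gives
\[
\int_{\mathbb S^{n-1}}|v_*-a|^2\,d\theta\le2\int_{\mathbb S^{n-1}}\big(|v-v_*|^2+s^2|\nabla v|^2\big)(r,\theta)\,d\theta.
\]
Multiply by $f_0^2(r)$ and integrate over $I$, where $s\le10nR$ and $\phi\ge\gamma$. By Lemma~\ref{large}(ii) and \eqref{ray},
\[
\int_{B_R}z_0^2|v_*-a|^2\le Cn^2R^5\gamma^{-1}Q(u).
\]
Combining this with \eqref{ray} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{energy}]
It remains to estimate $J_{\rm out}$. Let $a$ attain the minimum in Lemma~\ref{poincare}, and choose a unit vector $e\in\Sigma$ with $a\in\mathbb Re$. Write
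\[
\tilde u=u-z_0a=\varphi e+u^\perp,\qquad u^\perp=u-\langle u,e\rangle e,
\]
where $\varphi$ is a real function. Summing \eqref{low} over a real orthonormal basis of $e^\perp$ gives
\begin{equation}\label{perp}
\|\nabla u^\perp\|\le\sqrt\alpha\,\|u^\perp\|\le\sqrt\alpha\,\|\tilde u\|.
\end{equation}
The operator $\Gamma$ is symmetric and annihilates $z_0a$. By \eqref{real}, on almost every sphere about the origin,
\[
\int\langle u,\Gamma u\rangle\,d\theta=\int\langle\tilde u,\Gamma\tilde u\rangle\,d\theta=\int\langle2\varphi e+u^\perp,\Gamma u^\perp\rangle\,d\theta\le2\sqrt n\,s\int|\tilde u|\,|\nabla u^\perp|\,d\theta.
\]
No derivative of $\varphi$ appears on the right. Using \eqref{perp}, Lemma~\ref{poincare}, $\alpha\le n^2$ and Lemma~\ref{large}(iii), we conclude that
\[
J_{\rm out}(u)\le\frac{4\sqrt{n\alpha}}{\sinh(R-7)}\|\tilde u\|^2\le Cn^9R^{15}e^{-R}\,\eta\,Q(u)\le\frac\eta4Q(u).
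\]

Since $\eta\le1$, Lemma~\ref{inner} gives $J_{\rm in}(u)\le(1-\eta/2)Q(u)$. Also, \eqref{low} gives $\|\nabla u\|^2\le\alpha\|u\|^2$. Lemma~\ref{identity} now yields
\[
\|\nabla w\|^2-\beta\|w\|^2\le-\frac\eta4Q(u)\le0.
\]
If equality holds, then $Q(u)=0$, and $u=z_0a$ by Lemma~\ref{poincare}.
\end{proof}

\section{Bounded Domains in $\mathbb H^n$}\label{sec-domains}

To choose the origin of the polar coordinates, we use the description of the Bott generators by Clifford multiplication. Recall that for even $n$ there is a splitting $\Sigma=\Sigma^+\oplus\Sigma^-$ whose summands are interchanged by every $\sigma_i$.

\begin{theorem}[\cite{ABS}]\label{bott}
If $n$ is even, the family of isomorphisms $\sigma(\xi):\Sigma^+\to\Sigma^-$, $\xi\in\mathbb S^{n-1}$, represents a generator of $\pi_{n-1}(GL(\infty,\mathbb C))\cong\mathbb Z$. If $n$ is odd, the bundle of positive eigenspaces of $\sigma(\xi)$ represents a generator of $\widetilde K(\mathbb S^{n-1})\cong\mathbb Z$.
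\end{theorem}

Identify $\mathbb H^n$ with the open unit ball of $\mathbb R^n$ through the Poincar\'e model. For $x\ne y$, let $\theta^y(x)\in\mathbb S^{n-1}$ be the initial direction of the geodesic from $y$ to $x$. The model is conformal, so $d(y,\cdot)$ and $\theta^y$ are polar coordinates about $y$. Define
\[
P^y(x)=g(d(y,x))\,\theta^y(x),\qquad P^y(y)=0.
\]
This map is Lipschitz in $x$ and continuous in $(x,y)$.

\begin{lemma}\label{center}
Let $\Omega\subset\mathbb H^n$ be bounded and open, and let $E\subset L^2(\Omega;\mathbb R)$ be a subspace of finite dimension $m\ge1$. There are $y\in\mathbb H^n$ and a nonzero $u\in E\otimes_{\mathbb R}\Sigma$ such that every component of $\sigma(P^y)u$ is orthogonal to $E$.
\end{lemma}

\begin{proof}
Let $T_i(y):E\to E$ be multiplication by $P_i^y$ followed by the orthogonal projection onto $E$. Then $T(y)=\sum_iT_i(y)\otimes\sigma_i$ is a Hermitian operator on $E\otimes_{\mathbb R}\Sigma$, and we must show that it has a kernel for some $y$. As $y\to\xi\in\mathbb S^{n-1}$, we have $P^y\to-\xi$ uniformly on $\Omega$. So $T$ extends continuously to the closed unit ball, with $T(\xi)=-\mathrm{Id}_E\otimes\sigma(\xi)$ on the boundary.

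Suppose that $T(y)$ is always invertible. For even $n$, its restriction to $E\otimes\Sigma^+$ extends $m$ copies of the family in Theorem~\ref{bott}, up to a constant sign, over the ball. For odd $n$, its negative eigenspaces extend $m$ copies of the bundle in Theorem~\ref{bott} over the ball. In either case, $m$ times a generator of $\mathbb Z$ is zero, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E$ be the span of the first $m$ real eigenfunctions of $\Omega$, extended by zero. Take $y$ and $u$ from Lemma~\ref{center}, and use $y$ as the origin. Since $\lambda_m(\Omega)\le\alpha$, the function $u$ satisfies \eqref{low}. The function $w=\sigma(P^y)u$ is nonzero, and its components belong to $H_0^1(\Omega)$ and are orthogonal to $E$. Proposition~\ref{energy} gives
\[
\lambda_{m+1}(\Omega)\|w\|^2\le\|\nabla w\|^2\le\beta\|w\|^2,
\]
which is the desired inequality. For $m$ disjoint balls of radius $R$, we have $\lambda_m=\alpha$ and $\lambda_{m+1}=\beta$.

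Suppose that $\Omega$ is connected and $\lambda_{m+1}(\Omega)=\beta$. Then $u=z_0a$ with $a\ne0$, so $z_0\in E$. The elements of $E$ are real analytic in $\Omega$, and $z_0$ vanishes outside $B_R$. Hence $\Omega\subset B_R$. Since $z_0\in H_0^1(\Omega)$ is continuous and positive on $B_R$, the set $B_R\setminus\Omega$ has capacity zero. Thus $\Omega$ has the same spectrum as $B_R$, and $\lambda_m(\Omega)\le\alpha$ forces $m=1$.
\end{proof}

Recall that a domain is horoconvex if each of its boundary points lies on the boundary of a horoball containing the domain. By a theorem of Borisenko and Miquel \cite{BM}, as used in \cite{NSW}, such a domain contains a ball of radius $\rho\ge D/2-\ln2$.

\begin{proof}[Proof of Corollary~\ref{horo}]
Let $R_1=D/10$ and choose a maximal $2R_1$-separated set in the concentric ball $B_{\rho-R_1}$. It has at least
\[
\frac{|B_{\rho-R_1}|}{|B_{2R_1}|}\ge e^{N(\rho-3R_1)}\ge e^{ND/10}
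\]
points. The balls of radius $R_1$ about these points are disjoint and lie in $\Omega$. For $m\le e^{ND/10}$, it follows that $\lambda_m(\Omega)=\lambda_1(B_R)$ for some $R\ge R_1\ge C_0\ln n$. Theorem~\ref{main} and \eqref{nsw} complete the proof.
\end{proof}

\section*{Appendix: The Sum of the First $n$ Gaps}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Theorem~\ref{sum} by showing that, for some radius, the ball is not a local maximizer. Here $\beta=\beta(R)$ is regarded as a function of the radius.

\subsection*{The second variation}

Let $h=\theta_1^2-\theta_2^2$, and let $\kappa=\frac4{n(n+2)}$ be the mean of $h^2$ on the sphere. Consider
\[
\Omega_t=\{r<R+th(\theta)+b(t)\},
\]
where $b(t)$ is chosen by the implicit function theorem so that $\lambda_1(\Omega_t)=\alpha$. Since $h$ has mean zero, $b(t)=ct^2+O(t^3)$ for some $c$. For small $t$, the principal curvatures of $\partial\Omega_t$ are close to $\coth R>1$, so $\Omega_t$ is horoconvex.

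The domain $\Omega_t$ is invariant under the coordinate reflections. Each of the first $n+1$ eigenvalues of $B_R$ is simple in its parity class, so it continues to an analytic branch $\lambda(t)$. Fix one branch. Let $\Theta=1$ or $\Theta=\sqrt n\,\theta_i$ be the corresponding spherical harmonic, and let $l\in\{0,1\}$ be its degree. Write $\bar h$ and $\operatorname{Var}h$ for the mean and variance of $h$ with respect to the probability density $\Theta^2$.

Let $\varrho(t)$ be the radius of the ball whose $(l+1)$-st eigenvalue is $\lambda(t)$. After multiplication by $s^{N/2}$, the eigenfunction of $\Omega_t$ has the form
\[
F_t(r)\Theta+tW_1+t^2W_2+O(t^3),
\]
where $W_1$ and $W_2$ are orthogonal to $\Theta$ on every sphere, and $F_t$ is the regular solution of \eqref{schr} for the eigenvalue $\lambda(t)$. Both $F_t$ and $F_t''$ vanish at $\varrho(t)$, and we normalize by $F_t'(\varrho(t))=1$. The boundary condition becomes
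\begin{equation}\label{bc}
\big(R+th+ct^2-\varrho(t)\big)\Theta+tW_1+t^2\big(h\,\partial_rW_1+W_2\big)=O(t^3)\qquad\text{at }r=R.
\end{equation}
At first order, $\varrho'(0)=\bar h$ and $W_1(R,\cdot)=-(h-\bar h)\Theta$, which is a spherical harmonic of degree $l+2$. Since $W_1$ solves the unperturbed equation, $\partial_rW_1=q_lW_1$ at $r=R$ for a constant $q_l$. Projecting \eqref{bc} onto $\Theta$ gives
\begin{equation}\label{radius}
\varrho(t)=R+t\bar h+t^2\big(c-q_l\operatorname{Var}h\big)+O(t^3).
\end{equation}

To find $q_l$, note that for fixed $\lambda$ the regular solutions $y_k$ of \eqref{radial} of degree $k$ can be normalized so that
\[
y_{k+1}=k\coth r\,y_k-y_k',\qquad y_{k+1}'+(k+N)\coth r\,y_{k+1}=\big(\lambda+k(k+N)\big)y_k.
\]
The constant $q_l$ is the logarithmic derivative of $s^{N/2}y_{l+2}$ at $R$, where $y_l(R)=0$. Hence
\[
q_0=\frac{\alpha+n}n\tanh R-\frac{n+1}2\coth R,\qquad q_1=\frac{\beta+2n+2}{n+2}\tanh R-\frac{n+3}2\coth R.
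\]

For $l=0$ we have $\varrho\equiv R$, so $c=q_0\kappa$. For the $n$ branches with $l=1$, the averages of $\bar h$, $\bar h^2$ and $\operatorname{Var}h$ are $0$, $\frac{2\kappa}{n+2}$ and $\frac{n\kappa}{n+2}$. Substituting \eqref{radius} in $\lambda(t)=\beta(\varrho(t))$, we obtain
\begin{equation}\label{second}
\frac1n\sum_{i=2}^{n+1}\lambda_i(\Omega_t)=\beta+\frac{\kappa t^2}{n+2}\Big(\beta''+\big((n+2)q_0-nq_1\big)\beta'\Big)+O(t^3).
\end{equation}

\subsection*{The choice of the radius}

\begin{proof}[Proof of Theorem~\ref{sum}]
Let $R\ge R_0=C_0\ln n$. From $\alpha\le\beta=N^2/4+\mu_1$ and Lemma~\ref{large}(i), we get
\[
(n+2)q_0-nq_1\le\Big(1+\frac{(n+1)(1+4\mu_1)}{n(n+2)}\Big)\tanh R-\coth R\le\frac2n.
\]
Since $\beta'<0$, by \eqref{second} it suffices to find $R\ge R_0$ with $\beta''+\frac2n\beta'>0$.

Suppose that there is none. Then $\beta'+\frac2n\mu_1$ is nonincreasing on $[R_0,\infty)$. It tends to zero along a sequence of radii going to infinity, because $\mu_1\to0$ and $\mu_1'=\beta'$. It is therefore nonnegative, and $-\beta'(R_0)\le1/n$.

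On the other hand, \eqref{schr} gives $\big(f_1'^2+(\mu_1-V_1)f_1^2\big)'=-V_1'f_1^2\ge2V_1f_1^2$. By Hadamard's formula and Lemma~\ref{large}(ii),
\[
-\beta'(R)=\frac{f_1'(R)^2}{\int_0^Rf_1^2}\ge\frac{2\int_IV_1f_1^2}{\int_0^Rf_1^2}\ge\frac1{400R^5}.
\]
At $R=R_0$, this is a contradiction as soon as $n>400(C_0\ln n)^5$.
\end{proof}

\end{document}
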